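# A short proof of the Meng–Taubes and Casson formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formulas of Meng–Taubes and Casson express the Seiberg–Witten and Casson invariants of a 3-manifold in terms of its Alexander polynomial. We deduce both from one elementary fact: every closed oriented 3-manifold with a primitive first cohomology class can be reached from the products $\Sigma_g\times S^1$ by surgery triads. The two sides of each formula satisfy the same linear relation on a triad, so it is enough to compare them on products.

## 1. Introduction

A *pair* $(Y,\theta)$ is a closed connected oriented 3-manifold $Y$ with a surjection $\theta\colon H_1(Y)\to\mathbb Z$, up to orientation-preserving diffeomorphism. We write $F$ for a closed oriented surface dual to $\theta$. The Alexander polynomial
$$\Delta(Y,\theta)=a_0+\sum_{j>0}a_j(t^j+t^{-j})$$
is the symmetrised order of the first homology of the infinite cyclic cover. Its sign is fixed in §3.

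For $d>0$, let $SW_d(Y,\theta)$ be the signed count of solutions of the Seiberg–Witten equations, with a small generic exact perturbation, summed over the spin$^c$ structures with $\langle c_1,F\rangle=2d$. For $w\in H^2(Y;\mathbb Z/2)$ with $w[F]=1$, let $C_w(Y)$ be half the Euler characteristic of the instanton homology of the $SO(3)$ bundle with $w_2=w$.

**Theorem 1.** *There are signs $\varepsilon,\varepsilon'$, depending only on conventions, such that for every pair, every $d>0$ and every such $w$,*
$$SW_d(Y,\theta)=\varepsilon\,(a_{d+1}+2a_{d+2}+3a_{d+3}+\cdots),\tag{1}$$
$$C_w(Y)=\varepsilon'\sum_{j>0}j^2a_j.\tag{2}$$

When $Y$ is a homology $S^1\times S^2$, these are the two formulas of Donaldson's paper [Do], where they are derived up to sign. Here there is no restriction on $H_1(Y)$. As in [Do], formula (1) does not include $d=0$.

### Previous proofs

The formulas themselves are known.

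* Formula (1) is due to Meng and Taubes [MT] and was refined by Turaev [Tu]. Meng and Taubes extend the invariant to manifolds with toroidal boundary. They then use gluing formulas [Ta2] to verify axioms that characterise Milnor torsion.
* Formula (2) is Casson's surgery formula [AM], read through the work of Taubes [Ta1] and Floer [Fl]. Poudel [Po] treats all manifolds with $b_1>0$.
* Donaldson [Do] derives both formulas from a $(2+1)$-dimensional field theory. He computes the homology of the moduli spaces over a surface as representations of the mapping class group, and then determines the cobordism maps by symplectic representation theory. Nguyen [Ng] supplied the analysis in the Seiberg–Witten case. Mark [Ma] combined this field theory with [HL] to give another proof of (1).
* Formula (1) also follows from a Heegaard Floer computation [OS] and the isomorphism with monopole homology [KLT]. Li and Ye [LY] compare Euler characteristics of sutured Floer theories axiomatically, using a $(3+1)$-dimensional field theory with an exact triangle and an adjunction inequality.

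For knots in $S^3$, short arguments with Conway's skein relation identify gauge-theoretic invariants with the Alexander polynomial [FS, KM2, Li]. We make such an argument work for all pairs.

### What is new

Let $K\subset Y$ be a framed knot, and let $Y_0,Y_1$ be the results of $0$- and $1$-surgery on it. Then $(Y,Y_0,Y_1)$ is a *triad*. Cyclic permutations of a triad are triads. If $\theta(K)=0$, then $\theta$ extends uniquely from the exterior of $K$ to $Y_0$ and $Y_1$, and we get a *triad of pairs*.

A class of manifolds, or of pairs, is *closed* if, whenever it contains two terms of a triad, it contains the third. Let $\Pi_g$ be the pair consisting of $\Sigma_g\times S^1$ and its projection to $S^1$.

**Theorem 2.** *A closed class of pairs that contains $\Pi_g$ for all $g\ge0$ contains every pair.*

To my knowledge, Theorem 2 and the resulting proof of Theorem 1 are new. The analogue without $\theta$, that $S^3$ generates all closed 3-manifolds, is folklore [Cu]. Ni [Ni] proves it, together with a sutured version that reduces a pair to mapping tori. The invariants of those mapping tori would still have to be computed. We use neither result.

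The proof of Theorem 1 takes two things from gauge theory, both stated in §4:

1. the surgery exact triangle, of which only the Euler characteristic is used;
2. the classical description of the solutions on $\Sigma_g\times S^1$.

The triangle replaces the gluing axioms assumed in [Do]. Neither its statement nor its proof involves the Alexander polynomial. The simplification is that everything else is elementary surgery. We need no invariants of manifolds with boundary, no mapping class group representations, no computation of a cobordism map or of a nontrivial mapping torus, no axioms for torsion, and no comparison of Floer theories.

## 2. Proof of Theorem 2

We use standard Kirby calculus [GS].

Let $L$ be an oriented link in a closed connected oriented 3-manifold, with exterior $E(L)$. Call a pair $(Y,\theta)$ a *capping* of $L$ if
$$Y=E(L)\cup(P\times S^1),$$
where $P$ is a compact oriented surface, the circles $\{x\}\times S^1$ for $x\in\partial P$ are glued to oriented meridians of $L$, and $\theta=1$ on these circles. The surface $P$ may be disconnected.

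We will use the following fact. If a circle bundle carries a class $\theta$ with value $1$ on the fibres, then it is a product, in such a way that $\theta$ is the projection to $S^1$.

**Lemma 3.** *Every pair is obtained by integer surgery on an oriented link $L\subset S^3$. The values of $\theta$ on the meridians can be taken to be either $(1,\dots,1)$ or $(1,0,\dots,0)$. In the first case the pair is a capping of $L$.*

*Proof.* Start with any surgery link, given by the Lickorish–Wallace theorem. The meridians generate $H_1(Y)$, so their $\theta$-values form a primitive vector. Reversing a component negates one entry, and a handle slide adds plus or minus one entry to another. These moves act transitively on primitive vectors. When all entries are $1$, the surgery solid tori form $P\times S^1$ with $P$ a union of discs. ∎

The next lemma adapts a construction of Hoste [Ho] and Floer [Fl].

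**Lemma 4.** *Let $L'$ and $L''$ be obtained from $L\subset S^3$ by changing a crossing and by smoothing it compatibly with orientations. Every capping of $L$ lies in a triad of pairs with cappings of $L'$ and $L''$. If $P$ is connected for $L$, then it is connected for $L'$ and $L''$.*

*Proof.* Let $c$ be the crossing circle. It bounds a disc $D$ meeting $L$ in two points of opposite sign, so $\theta(c)=0$. One of the $\pm1$-surgeries on $c$ changes the crossing and preserves meridians. It therefore gives a capping of $L'$ with the same $P$. The $0$-surgery on $c$ completes a triad, and we show that it gives a capping of $L''$.

This surgery turns $S^3$ into $S^1\times S^2$ and closes $D$ up to a nonseparating sphere $S$ meeting $L$ twice. Cut along $S$ and glue in two balls, each containing an unknotted arc that joins the two loose ends of $L$. The result is $(S^3,L'')$.

Thus $S$ meets the exterior of $L\subset S^1\times S^2$ in an annulus $R$ bounded by two meridians, and cutting that exterior along $R$ gives $E(L'')$. The rest of the surgered manifold is
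$$(P\times S^1)\cup(R\times[0,1]).$$
This is a circle bundle over $P$ with a band attached. Its boundary fibres are the meridians of $L''$, and $\theta=1$ on them. So we have a capping of $L''$. ∎

**Lemma 5.** *A capping of a trivial link in $S^3$ is a connected sum of pairs $\Pi_g$, one for each component of $P$, and copies of $S^1\times S^2$ on which $\theta=0$.*

*Proof.* Separate the $n$ components of the link by $n-1$ disjoint spheres. Cut along these spheres and fill in balls. Then $E(L)$ becomes $n$ solid tori, in which the meridians of $L$ are longitudes. The fibration of $P\times S^1$ extends over them, giving a circle bundle over a closed surface with $\theta=1$ on the fibres. This is a disjoint union of pairs $\Pi_g$, one for each component of $P$.

Undoing the cuts forms their connected sum with some copies of $S^1\times S^2$. Each such copy is split off by a neighbourhood of a nonseparating sphere and a circle meeting it once. Adding copies of a fibre to that circle makes $\theta$ vanish on it. ∎

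Let $B_g=U\cup\alpha_1\cup\beta_1\cup\dots\cup\alpha_g\cup\beta_g$ be the connected sum, along $U$, of $g$ copies of the Borromean rings $U\cup\alpha_i\cup\beta_i$. Recall that $0$-surgery on all its components gives $\Sigma_g\times S^1$, with the meridian of $U$ as the circle factor.

**Lemma 6.** *A closed class $\mathcal M$ of manifolds that contains $S^3$ contains every connected sum of products $\Sigma_g\times S^1$, $g\geq 0$.*

*Proof.* First, $\mathcal M$ contains every integer surgery on a *forest of unknots*, meaning a link with one unknot for each vertex of a forest and one Hopf clasp for each edge. We induct on the number of vertices. Choose a vertex of valence at most $1$. Two consecutive framings of it form a triad with its deletion, and the deletion lies in $\mathcal M$ by induction. So we may change its framing to $-1$. Blowing it down then gives a smaller forest.

A connected sum of products is surgery on a split union of links $B_g$. The framings $-1$ and $0$ on a component form a triad with its deletion. It therefore suffices to treat the links in which every $\alpha_i$ and $\beta_i$ has been deleted or given framing $-1$. If only one of $\alpha_i,\beta_i$ remains, it is a split unknot and can be discarded. If both remain, blowing them down ties a trefoil in $U$.

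We are left with integer surgery on a split union of connected sums of trefoils, and this is surgery on a forest of unknots. Indeed, join a vertex $U$ to a new vertex of framing $-1$ that has two further neighbours, of framings $-2$ and $-3$. This is the resolution graph of the cusp $x^2=y^3$, and blowing down the three new vertices ties a trefoil in $U$. Negating the framings gives the mirror trefoil. ∎

*Proof of Theorem 2.* Let $\mathcal C$ be the given class.

*Step 1: reduction to trivial links.* Any link diagram can be made trivial by crossing changes, and smoothing lowers the number of crossings. Induct first on the number of crossings and then on the number of changes needed. By Lemma 4, if $\mathcal C$ contains all cappings of trivial links, then it contains all cappings of links in $S^3$. The same holds if we consider only cappings with $P$ connected.

*Step 2: connected $P$.* A $0$-framed unknot gives the triad $(Y,\;Y\#(S^1\times S^2),\;Y)$. So $\mathcal C$ is preserved by adding summands $S^1\times S^2$ on which $\theta=0$. By Lemma 5 and Step 1, $\mathcal C$ contains every capping with connected $P$ of a link in $S^3$. In particular, it contains every capping of a knot in $S^3$.

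*Step 3: changing the ambient manifold.* Let $\mathcal M$ be the class of manifolds $M$ such that every capping of every knot in $M$ lies in $\mathcal C$. By Step 2, $S^3\in\mathcal M$. We claim that $\mathcal M$ is closed.

By cyclic symmetry, it suffices to take a triad $(M,M_0,M_1)$, defined by a framed knot $J\subset M$, with $M_0,M_1\in\mathcal M$. Let $(Y,\theta)$ be a capping of a knot $K\subset M$. Isotope $J$ into $E(K)$. Pushing a strand of $J$ across $K$ changes $\theta(J)$ by $+1$ or $-1$, as we please, so we can arrange $\theta(J)=0$. Then $J\subset Y$ defines a triad of pairs whose other two terms are cappings of knots in $M_0$ and $M_1$. Hence $(Y,\theta)\in\mathcal C$, which proves the claim.

*Step 4: conclusion.* By Lemma 5, any capping of a trivial link has the form $\Pi_g\#N$, where $N$ is $S^3$ or a connected sum of products. This is a capping of an unknot in $N$, with $P$ equal to $\Sigma_g$ minus a disc. By Step 3 and Lemma 6, $N\in\mathcal M$, so this capping lies in $\mathcal C$. Step 1 and Lemma 3 finish the proof. ∎

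## 3. The Alexander polynomial on a triad

For a cobordism $W$ from $Y$ to $Y'$, put
$$\iota(W)=\tfrac12\bigl(\chi(W)+\sigma(W)-b_1(Y')+b_1(Y)\bigr).$$
In a triad, let $W_i$ be the trace of the surgery from $Y$ to $Y_i$. We consider the following relation for an invariant $I$ of pairs:
$$I(Y)=(-1)^{\iota(W_0)}I(Y_0)-(-1)^{\iota(W_1)}I(Y_1).\tag{T}$$

**Proposition 7.** *The sign of $\Delta$ can be chosen for every pair so that $\Delta$ satisfies* (T) *on every triad of pairs and $\Delta(\Pi_g)=(t-2+t^{-1})^g$.*

*Proof. Definition.* Use Lemma 3 with the vector $(1,0,\dots,0)$. On $E(L)$, the class $\theta$ is the linking number with the first component $L_1$. It vanishes on all framing curves, so $L_1$ has framing $0$ and linking number $0$ with the other components. Unknot $L_1$ by blowing up crossing circles. This presents $(Y,\theta)$ as surgery on a link in $S^1\times S^2$ whose components have winding number $0$, with $\theta$ given by winding number.

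This link lifts to $\mathbb R\times S^2$. Let $A(t)$ be its equivariant linking matrix. It satisfies $A(t)^{\mathsf T}=A(t^{-1})$ and presents the first homology of the infinite cyclic cover of $Y$. Also $b_1(Y)=1+\operatorname{null}A(1)$. Write $p(H)$ for the number of positive eigenvalues of a Hermitian matrix $H$, so that
$$2p(H)=\operatorname{size}H+\operatorname{sign}H-\operatorname{null}H.\tag{3}$$
Define
$$\Delta(Y,\theta)=(-1)^{p(A(1))}\det(-A(t)).$$

*Independence of the presentation.* This is a symmetrised order, so only its sign is in question, and we may assume it is nonzero. Choose a root of unity $\omega\ne1$ at which it does not vanish. The real number $\Delta(\omega)$ has sign $(-1)^m$, where $m=p(A(\omega))-p(A(1))$. By (3),
$$2m=\operatorname{sign}A(\omega)-\operatorname{sign}A(1)+b_1(Y)-1.$$
The two signatures are the $\omega$-twisted and ordinary signatures of the 4-manifold obtained by attaching the 2-handles to $S^1\times B^3$. Their difference depends only on the boundary $(Y,\theta)$ and on $\omega$ [APS, §2]. This follows from Novikov additivity, since the two signatures agree on closed 4-manifolds. So $\Delta$ is well defined.

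*The relation.* Given a framed knot $K$ with $\theta(K)=0$, move it off the surgery tori and add it to the link. We get matrices $A_0,A_1$ for $Y_0,Y_1$, each obtained from $A$ by adding a row and a column. They differ only in that the last diagonal entry of $A_1$ is larger by $1$. Hence
$$\det(-A)=\det(-A_0)-\det(-A_1).$$
By (3) and additivity of the signature, $\iota(W_i)=p(A_i(1))-p(A(1))$. Multiplying the displayed identity by $(-1)^{p(A(1))}$ gives (T).

*Products.* Use the link $B_g$ with $L_1=U$. Then $A(1)=0$. The link $U\cup\alpha_1\cup\dots\cup\alpha_g$ is trivial and $0$-framed, so $A$ has a zero $g\times g$ diagonal block. Thus $\Delta(-1)$ is $(-1)^g$ times a square. The module $H_1(\Sigma_g\times\mathbb R)$ has order $(t-1)^{2g}$, so $\Delta=\pm(t-2+t^{-1})^g$. The value at $t=-1$ shows that the sign is $+$. ∎

## 4. Proof of Theorem 1

### 4.1. The invariants satisfy (T)

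Let $H$ denote either monopole homology $\check{HM}$ over $\mathbb Z/2$, or instanton homology over $\mathbb Q$ defined with the determinant-one gauge group. We quote two facts.

**Grading** ([KMOS, Proposition 2.5]; [KM2, §2.6]). *$H$ has a canonical $\mathbb Z/2$-grading for which the map induced by a cobordism $W$ has parity $\iota(W)$.*

In [KM1, KM2] the $b_1$ terms of $\iota$ have the opposite sign. Adding $b_1(Y)$ to the grading converts that convention to ours.

**Exact triangle** ([KMOS, Theorem 2.4]; [Fl], [BD], [Sc, Theorem 2.1]). *For a triad defined by $K\subset Y$, the three 2-handle cobordisms induce an exact triangle*
$$H(Y)\to H(Y_0)\to H(Y_1)\to H(Y).$$
*In the instanton case, $Y$ carries a given $SO(3)$ bundle, and $Y_0,Y_1$ carry suitable bundles that agree with it on the exterior of $K$. It suffices that each of the three bundles be nontrivial on some closed oriented surface.*

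In a triad of pairs, $\theta$ vanishes on the boundary torus of $K$. So a single surface $F$ in the exterior of $K$ is dual to $\theta$ in all three manifolds. In the instanton case, all three bundles then have $w[F]=1$, and the triangle applies.

In the monopole case, each map is a sum over spin$^c$ structures on a cobordism containing $F\times[0,1]$. The triangle therefore splits according to the value of $\langle c_1,F\rangle$. For the value $2d>0$ there are no reducible solutions. That summand is the homology of a complex generated by the finitely many irreducible solutions, so its Euler characteristic is $SW_d$.

The first cobordism in the triangle is $W_0$. The composite of the first two is $W_1\#\overline{\mathbb{CP}}{}^2$, and the third is $W_1$ reversed. Since $\iota$ is additive and unchanged by blowing up, the three maps have parities
$$\iota(W_0),\qquad \iota(W_1)-\iota(W_0),\qquad 1-\iota(W_1).$$
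After shifting the grading of $H(Y_i)$ by $\iota(W_i)$, these become $0,0,1$. Taking Euler characteristics gives (T), both for $SW_d$ and for $C_w$.

### 4.2. Formula (1) for products

For $g\le1$ both sides vanish. Indeed, $\Delta$ has degree $g\le d$, and a metric of nonnegative scalar curvature admits no irreducible solutions.

Let $g\ge2$ and $k=g-1-d$. For a product metric, all solutions with $\langle c_1,\Sigma_g\rangle=2d$ are pulled back from vortices on $\Sigma_g$. They form a Morse–Bott critical manifold $\operatorname{Sym}^k\Sigma_g$, which is empty if $k<0$ ([MST]; [MW, Proposition 3.1]). Hence, using [Mac],
$$SW_d(\Pi_g)=\varepsilon\,\chi(\operatorname{Sym}^k\Sigma_g)=\varepsilon\,(-1)^k\binom{2g-2}{k}$$
for a sign $\varepsilon$. We must check that $\varepsilon$ does not depend on $g$ or $d$.

By the definition of the grading [KM1, §22.4], the sign at a solution $(B,\psi)$ is given by the mod 2 spectral flow of the gauge-fixed Hessians along the path $(B,s\psi)$, $0\le s\le1$. At a vortex these operators are complex linear, as usual in Kähler geometry. Explicitly, combine the $S^1$-component of the connection and the gauge-fixing function into one complex function. Up to positive normalising constants, the operators are then
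$$\begin{pmatrix} i\partial_u & D_s^*\\ D_s & -i\partial_u\end{pmatrix},\qquad D_s(a,\phi)=\bigl(\bar\partial^*a-s\bar\psi\phi,\ \bar\partial_B\phi+s\,a\psi\bigr).$$
Here $u$ is the coordinate on $S^1$, $a$ is a $(0,1)$-form along $\Sigma_g$, and $\phi$ is a section of the vortex line bundle.

The spectral flow is therefore even. The sign depends only on the convention for counting the kernel $H^0\oplus H^1$ at $s=0$, and on the shift by $b_1$. The dimensions involved, $1$ and $2g+1$, are odd for every $g$. So $\varepsilon$ is independent of $g$ and $d$.

On the other side, $\sum_{j>0}j\,a_{d+j}$ is the coefficient of $t^d$ in
$$\Delta\cdot\sum_{j>0}j\,t^{-j}=\frac{\Delta}{t-2+t^{-1}}.$$
For $\Pi_g$ this series is $t^{g-1}(1-t^{-1})^{2g-2}$, and the coefficient is $(-1)^k\binom{2g-2}{k}$. This proves (1) for $\Pi_g$.

### 4.3. Formula (2) for products

We have $\sum_{j>0}j^2a_j=\frac12\Delta''(1)$. For $\Pi_g$ this is $1$ if $g=1$, and $0$ otherwise.

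The flat connections are the conjugacy classes of tuples of unit quaternions $x_1,y_1,\dots,x_g,y_g,z$ with $\prod[x_i,y_i]=-1$, where $z$ commutes or anticommutes with each $x_i$ and $y_i$ as prescribed by $w$. There are none if $g=0$. For $g\ge1$, after a diffeomorphism of $\Sigma_g$, we may assume that $z$ commutes with all of them except possibly $x_1$. There are two cases (compare [BD]).

* **$z$ commutes with $x_1$.** Then $z=\pm1$, and we get two copies of the smooth moduli space $N_g$ of rank 2 bundles with fixed odd determinant. Its Poincaré polynomial [AB] is
$$\frac{(1+q^3)^{2g}-q^{2g}(1+q)^{2g}}{(1-q^2)(1-q^4)}.$$
Thus $N_1$ is a point, and $\chi(N_g)=0$ for $g\ge2$.
* **$z$ anticommutes with $x_1$.** Conjugate so that $z=\mathbf i$ and $x_1=\mathbf j$. The other elements then lie in the unit circle of $\mathbb C$, and the relation becomes $y_1=\pm\mathbf i$. We get two tori of dimension $2g-2$.

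In both cases the critical set is Morse–Bott. Indeed, $H^1(Y;\mathrm{ad})$ is the $z$-invariant part of $H^1(\Sigma_g;\mathrm{ad})$, which is the tangent space to the critical set. So $C_w=0$ for $g\ge2$.

For $g=1$ there are two nondegenerate points. They have the same parity, independent of $w$ [KM2, §2.6]. So $C_w(T^3)=\varepsilon'$ for a fixed sign $\varepsilon'$. This proves (2) for $\Pi_g$.

### 4.4. Conclusion

Let $\mathcal C$ be the class of pairs for which (1) holds for all $d>0$ and (2) holds for all $w$ with $w[F]=1$. Suppose that two terms of a triad lie in $\mathcal C$, and rotate the triad so that they are $Y_0$ and $Y_1$. By Proposition 7 and §4.1, both sides of each formula satisfy (T), for any given $d$ or $w$ on $Y$. Hence $Y\in\mathcal C$, and $\mathcal C$ is closed. By §4.2 and §4.3, it contains every $\Pi_g$. By Theorem 2, it contains every pair. ∎

### 4.5. Donaldson's normalisation

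Let $Y$ be a homology $S^1\times S^2$. There is exactly one spin$^c$ structure with $\langle c_1,F\rangle=2d$. It is the twist of a spin structure by the line bundle of Chern class $d$, so $SW_d(Y,\theta)$ is the invariant $SW_d(Y)$ of [Do].

There is also exactly one class $w$. The invariant $C(Y)$ of [Do] counts flat connections modulo all $SO(3)$ gauge transformations. This is the quotient of the set counted by instanton homology by $H^1(Y;\mathbb Z/2)=\mathbb Z/2$, which preserves parity.

The action is free. A fixed point would be a flat $SO(3)$ connection that splits as a line bundle plus a plane bundle. Since $H^1(Y;\mathbb Z/2)$ restricts to zero on $F$, both summands would be orientable over $F$. A flat $SO(2)$ bundle has Euler number zero, so $w[F]=0$, a contradiction. Hence $C_w(Y)=\pm C(Y)$, and Theorem 1 contains both formulas of [Do].
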